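\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lo}[1]{\mathcal{L}(#1)}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathcal{D}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bohr}{Bohr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Long arithmetic progressions in sums of three dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that if $A,B,C\subseteq\{1,\ldots,N\}$ have density at least $\alpha$ then, for every $\epsilon>0$, the sumset $A+B+C$ contains an arithmetic progression of length
\[\gg_{\alpha,\epsilon}N^{c_\epsilon/\log(2/\alpha)^{3+\epsilon}}.\]
Bloom and Sisask obtained the power $7$ of the logarithm, and no power below $1$ is possible. The proof combines the Kelley-Meka method with a variational form of almost-periodicity, and with an iteration that makes the density increment proportional to the rank spent on it.
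\end{abstract}
\maketitle

Freiman, Halberstam, and Ruzsa \cite{FHR} proved that if $A\subseteq\{1,\ldots,N\}$ has fixed density $\alpha$ then $A+A+A$ contains an arithmetic progression whose length is a power $N^{\theta(\alpha)}$. Write $\lo{\alpha}=\log(2/\alpha)$. They showed that the best exponent satisfies
\[\alpha^3\ll\theta(\alpha)\ll\lo{\alpha}^{-1}.\]
The lower bound was improved by Green \cite{Gr} and Sanders \cite{Sa1}, but it remained polynomial in $\alpha$ until the work of Kelley and Meka \cite{KM} on three-term progressions. Using their method, Bloom and Sisask proved first that $\theta(\alpha)\gg\lo{\alpha}^{-9}$ \cite{BS1}, and then that $\theta(\alpha)\gg\lo{\alpha}^{-7}$ \cite{BS2}. Raghavan \cite{Ra} has since sharpened the density increment behind these results, in order to improve the bound in Roth's theorem. One expects his increment to give the power $5+o(1)$ here.

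We lower the power to $3+o(1)$, and allow three different sets.

\begin{theorem}\label{th-ap}
Let $\epsilon>0$. If $A,B,C\subseteq\{1,\ldots,N\}$ each have size at least $\alpha N$ then $A+B+C$ contains an arithmetic progression of length
\[\gg_{\alpha,\epsilon}N^{c_\epsilon/\lo{\alpha}^{3+\epsilon}},\]
where $c_\epsilon>0$ depends only on $\epsilon$.
\end{theorem}

The progression is found inside a Bohr set
\[\Bohr(\Gamma;\rho)=\{t:\abs{\gamma(t)-1}\leq\rho\text{ for all }\gamma\in\Gamma\},\]
and in this form the result holds in every finite abelian group.

\begin{theorem}\label{th-bohr}
For all $\alpha\in(0,1]$ and $\epsilon>0$ there is $\rho>0$ such that the following holds. If $A,B,C$ are subsets of density at least $\alpha$ in a finite abelian group, then $A+B+C$ contains a translate of $\Bohr(\Gamma;\rho)$ for some set of characters $\Gamma$ with $\abs{\Gamma}\ll_\epsilon\lo{\alpha}^{3+\epsilon}$.
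\end{theorem}

Both theorems follow from a statement about compact groups, where closed subgroups take the place of Bohr sets.

\begin{theorem}\label{th-compact}
Let $\epsilon>0$, let $G$ be a compact metrisable abelian group, and let $f,g,h:G\to[0,1]$ be Borel functions of mean at least $\alpha$. There is a closed subgroup $V$, the common kernel of $O_\epsilon(\lo{\alpha}^{3+\epsilon})$ characters, such that $f\ast g\ast h$ is positive at every point of some coset of $V$.
\end{theorem}

In particular, for $q$ prime, the sum of any three subsets of $\mathbb{F}_q^n$ of density $\alpha$ contains an affine subspace of codimension $O_\epsilon(\lo{\alpha}^{3+\epsilon})$.

These results fall short in two respects. First, they do not determine $\theta(\alpha)$: the gap between the powers $1$ and $3$ remains. Second, we pass from Theorem~\ref{th-compact} to Theorem~\ref{th-bohr} by compactness, which gives no estimate for $\rho$. Theorem~\ref{th-ap} therefore improves on \cite{BS2} in the exponent of $N$ but not in the dependence of the constant on $\alpha$, and we claim no new bound for sets without three-term progressions.

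The proof makes two changes to the Kelley-Meka argument. The first concerns the step from Croot-Sisask almost-periods \cite{CS} to a subgroup. This is usually done by adding many almost-periods together, following Sanders \cite{Sa2}, and the resulting loss has been reduced in \cite{BS2,Fe,HKL,Ra}. In Section~\ref{sec-ap} we instead replace the two summands by a nearly extremal pair for an entropy functional. One member of such a pair is itself almost invariant under a subgroup of small codimension.

The second change concerns the size of the density increment. A single application of almost-periodicity spends rank about $\lo{\alpha}^3$, and appears to gain only a constant factor. In Section~\ref{sec-spread} we arrange that the non-uniformity we began with is still present after averaging over the subgroup. If the gain was small then the averaged function is much flatter than the original, so the argument can be repeated on it at lower cost. In this way each constant factor gained costs rank only $\lo{\alpha}^{2+\epsilon}$. The three theorems are deduced in Section~\ref{sec-main}.

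\subsection*{Notational conventions}
Until Section~\ref{sec-finite}, $G$ is a compact metrisable abelian group with Haar probability measure $m$. Convolutions, norms, inner products, and Fourier coefficients are taken with respect to $m$. The dual group $\widehat G$ is countable, and we write it additively.

If $W\leq\widehat G$ is finitely generated then $\rk W$ is its least number of generators, and $f_W$ is the average of $f$ over the cosets of the annihilator $W^\perp$. Thus $\widehat{f_W}=\widehat f\,1_W$.

A \emph{density} is a bounded Borel function $\mu\geq0$ with $\int\mu=1$. It has \emph{height at most $D$} if $\norm{\mu}_\infty\leq e^D$. In that case H\"older's inequality gives
\begin{equation}\label{eq-holder}
\abs{\phi\ast\mu(0)}\leq e^{D/k}\norm{\phi}_k\qquad(k\geq1).
\end{equation}

If a random variable $X$ has density $\mu$ then we put $\KL(X)=\int\mu\log\mu$, which lies between $0$ and the height of $\mu$. We write $\KL(X\mid R)$ for the average of this quantity over the conditional laws of $X$ given $R$, so that $\KL(X\mid R)\geq\KL(X)$. Mutual information is denoted by $I$. If $T$ is a $G$-valued random variable independent of $X$ then
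\begin{equation}\label{eq-info}
I(T;X+T)=\KL(X)-\KL(X+T).
\end{equation}
We use the data processing inequality, and Gibbs' inequality
\[\E_P\,\xi\leq\mathrm{KL}(P\Vert Q)+\log\E_Q\,e^\xi\]
for probability measures $P,Q$ and bounded real $\xi$.

The notations $X\ll Y$ and $X=O(Y)$ both mean $\abs{X}\leq CY$ for a constant $C$. Subscripts list parameters on which $C$ may depend.

\section{A variational form of almost-periodicity}\label{sec-ap}

In this section we prove the following. The lower bound on the measure involves only $D_1$, which will matter later.

\begin{proposition}\label{prop-ap}
Let $\eta\in(0,1/10)$ and let $\phi:G\to[0,1]$ be Borel. Let $D_1,D_2\geq1$, and let $\mu_1,\mu_2$ be densities of heights at most $D_1,D_2$ such that $\langle\phi,\mu_1\ast\mu_2\rangle\geq1-\eta$. There is $W\leq\widehat G$ with
\[\rk W\ll_\eta D_1D_2\log(2D_1D_2)\]
such that $m\{\phi_W\geq1-10\eta\}\geq e^{-10D_1}$.
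\end{proposition}

\subsection{Random almost-periods}
Like Fei \cite{Fe}, we work with a distribution of almost-periods instead of a set. Fix a random variable $Y$ with a density. Let $U$ be uniform on $G$ and let $Y_1,Y_2,\ldots$ be copies of $Y$, all independent. Put
\[R_k=(U+Y_1,\ldots,U+Y_k),\]
let $U'$ be a conditionally independent copy of $U$ given $R_k$, and define
\[T_k=U'-U.\]

The first lemma is the sampling argument of Croot and Sisask, with the error measured by mutual information in the manner of \cite{RZ,XR}.

\begin{lemma}\label{lem-sample}
Let $\phi:G\to[0,1]$ be Borel and let $X$ have a density. If $X,T,Y$ are independent and $T$ has the law of $T_k$, then
\[\E\,\phi(X+T+Y)\geq\E\,\phi(X+Y)-\sqrt{I(T;X+T)/(2k)}.\]
\end{lemma}
\begin{proof}
We may take $T=U'-U$, with $X$ independent of $U,U'$ and the $Y_i$. Put $Y_i'=Y_i-T=(U+Y_i)-U'$. Since $(U',R_k)$ has the same law as $(U,R_k)$, the tuple $Y'=(Y_1',\ldots,Y_k')$ consists of independent copies of $Y$. Let $Z=X+T$ and
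\[\xi(z,y_1,\ldots,y_k)=\frac1k\sum_{i=1}^k\phi(z+y_i)-\E\,\phi(z+Y).\]
As $Z+Y_i'=X+Y_i$, we have
\[\E\,\xi(Z,Y')=\E\,\phi(X+Y)-\E\,\phi(X+T+Y).\]
Under the product of the laws of $Z$ and $Y'$, Hoeffding's lemma gives $\E\,e^{s\xi}\leq e^{s^2/(8k)}$. By Gibbs' inequality, therefore,
\[s\,\E\,\xi(Z,Y')\leq I(Z;Y')+s^2/(8k)\qquad(s>0).\]
Moreover $I(Z;Y')\leq I(Z;T,Y')=I(Z;T)$, because $X$ is independent of $(T,Y')$. Optimising over $s$ completes the proof.
\end{proof}

The second lemma is Chang's lemma \cite{Ch} in its entropic form (compare \cite{IMR}).

\begin{lemma}\label{lem-chang}
The numbers $\tau(\gamma)=\E\,\gamma(T_k)$ lie in $[0,1]$. The characters with $\tau(\gamma)\geq1/2$ generate a subgroup of rank at most $4I(U;R_k)$.
\end{lemma}
\begin{proof}
The first claim holds since $\tau(\gamma)=\E\,\abs{\E(\gamma(U)\mid R_k)}^2$.

Let $\Lambda\subseteq\widehat G$ be finite and dissociated, meaning that it satisfies no non-trivial relation with coefficients in $\{-1,0,1\}$. Using $e^{ty}\leq\cosh t+y\sinh t$ for $\abs{y}\leq1$ and expanding the product, we find that for all $c_\gamma\in\mathbb{C}$
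\[\int\exp\Big(\mathrm{Re}\sum_{\gamma\in\Lambda}c_\gamma\gamma\Big)\leq\prod_{\gamma\in\Lambda}\cosh\abs{c_\gamma}\leq\exp\Big(\frac12\sum_{\gamma\in\Lambda}\abs{c_\gamma}^2\Big).\]
If $Z$ has a density then Gibbs' inequality, with $c_\gamma=\overline{\E\,\gamma(Z)}$, gives
\[\sum_{\gamma\in\Lambda}\abs{\E\,\gamma(Z)}^2\leq2\KL(Z).\]
Apply this to the conditional laws of $U$ given $R_k$ and average, to obtain
\[\sum_{\gamma\in\Lambda}\tau(\gamma)\leq2\KL(U\mid R_k)=2I(U;R_k).\]
A maximal dissociated subset of $\{\tau\geq1/2\}$ thus has size at most $4I(U;R_k)$, and it generates the same subgroup as $\{\tau\geq1/2\}$.
\end{proof}

\subsection{The extremal pair}
In general $I(U;R_k)$ can be as large as $k\KL(Y)$. For the $Y$ chosen below it grows only logarithmically in $k$.

\begin{proof}[Proof of Proposition~\ref{prop-ap}]
Put $\lambda_i=\eta/D_i$, and let
\[K=\Big\lceil\frac{100}{\eta^2\lambda_1\lambda_2}\Big\rceil\quad\text{and}\quad\delta=\min\Big(\eta,\frac1{2\lambda_1K}\Big).\]
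For independent random variables $X,Y$ with densities, define
\[J(X,Y)=\E\,\phi(X+Y)-\lambda_1\KL(X)-\lambda_2\KL(Y).\]
By hypothesis the supremum of $J$ lies in $[1-3\eta,1]$. Fix a pair $(X,Y)$ for which $J$ is within $\delta$ of the supremum. Then
\begin{equation}\label{eq-basic}
\E\,\phi(X+Y)\geq1-4\eta,\qquad\KL(X)\leq4D_1,\qquad\KL(Y)\leq4D_2.
\end{equation}
Define $R_k$ and $T_k$ using this $Y$.

Let $1\leq k\leq K$ and let $T,T'$ be copies of $T_k$, with $X,Y,T,T'$ independent. Write
\[\Delta=I(T;X+T)\quad\text{and}\quad a_k=I(T;Y+T).\]
By data processing, $I(T';X+T+T')\leq\Delta$. Two applications of Lemma~\ref{lem-sample} therefore give
\[\E\,\phi(X+T+T'+Y)\geq\E\,\phi(X+Y)-\sqrt{2\Delta/k}.\]
Together with \eqref{eq-info} this shows that
\[\delta\geq J(X+T,Y+T')-J(X,Y)\geq\lambda_1\Delta-\sqrt{2\Delta/k}+\lambda_2a_k\geq\lambda_2a_k-\frac1{2\lambda_1k}.\]
Hence
\begin{equation}\label{eq-ak}
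a_k\leq\frac1{\lambda_1\lambda_2k}\qquad(1\leq k\leq K).
\end{equation}

The quantity $a_k$ controls the information in one further sample. Indeed, taking $Y$ independent of $(U,U',R_k)$, we have
\[\KL(Y+T_k)\leq\KL(Y+U'-U\mid U,R_k)=\KL(U+Y_{k+1}\mid R_k),\]
and so
\[I(U;R_{k+1})-I(U;R_k)=\KL(Y)-\KL(U+Y_{k+1}\mid R_k)\leq a_k.\]
Since $I(U;R_1)=\KL(Y)$, summing \eqref{eq-ak} gives
\[I(U;R_K)\leq4D_2+\frac{1+\log K}{\lambda_1\lambda_2}\ll_\eta D_1D_2\log(2D_1D_2).\]
Let $\tau$ and $W$ be the function and the subgroup from Lemma~\ref{lem-chang}, with $k=K$. Then $W$ has the required rank.

We now show that the density $\mu$ of $Y$ is close to $\mu_W$. Let $\psi=\sqrt\mu$, and let $\nu$ be the density of $Y+T_K$. Then $a_K$ is the average over $T_K$ of the relative entropy of $\mu(\cdot-T_K)$ with respect to $\nu$. Relative entropy is at least the squared $L^2$ distance between square roots, so
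\[a_K\geq\E\,\norm{\psi(\cdot-T_K)-\sqrt\nu}_2^2\geq\sum_\gamma\abs{\widehat\psi(\gamma)}^2(1-\tau(\gamma)^2)\geq\tfrac34\norm{\psi-\psi_W}_2^2.\]
In the middle step we used that a mean square distance is smallest when measured from the mean. By \eqref{eq-ak} we have $a_K\leq\eta^2/100$. As $(\psi_W)^2$ is $W^\perp$-invariant, it follows that
\[\norm{\mu-\mu_W}_1\leq2\norm{\psi^2-(\psi_W)^2}_1\leq4\norm{\psi-\psi_W}_2\leq\eta.\]

Combining this with \eqref{eq-basic} gives $\E\,\phi_W(X+Y)\geq1-5\eta$. By Markov's inequality, $X+Y$ lies in $E=\{\phi_W\geq1-10\eta\}$ with probability at least $1/2$. Gibbs' inequality, applied to $1_E\log(1/m(E))$, then yields
\[\tfrac12\log(1/m(E))\leq\KL(X+Y)+\log2\leq\KL(X)+1\leq5D_1.\qedhere\]
\end{proof}

\section{Spread densities have uniform convolutions}\label{sec-spread}

We say that a density $f$ is \emph{$\kappa$-spread} if
\[\norm{f_W}_\infty\leq e^{\kappa\rk W}\quad\text{for every finitely generated }W\leq\widehat G.\]
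The permitted increment is thus proportional to the rank, on a logarithmic scale. Kelley and Lyu \cite{KL} used a condition of this kind for bipartite graphs. Our aim is the following.

\begin{proposition}\label{prop-uniform}
For every $\epsilon\in(0,1)$ there is $c>0$ such that the following holds. Let $L\geq2$ and let $p\geq2$ be an even integer. If $f,g$ are $\kappa$-spread densities of height at most $L$, where $\kappa\leq c(pL)^{-1-\epsilon}$, then
\[\norm{f\ast g-1}_p\leq1/7.\]
\end{proposition}

\subsection{Sifting}
We need the sifting lemma of Kelley and Meka in a form that keeps the two heights separate.

\begin{lemma}\label{lem-sift}
Let $\mu_1,\mu_2$ be densities of heights at most $D_1,D_2$, let $k\geq1$ be an integer, and let $\rho\in(0,1)$. Put $\phi=\mu_1\ast\mu_2$ and $S=\{\phi>\rho\norm{\phi}_k\}$. There are densities $\nu_1,\nu_2$, with $\nu_i$ of height at most $kD_i+2$, such that
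\[\langle1_S,\nu_1\ast\nu_2\rangle\geq1-2\rho^k.\]
\end{lemma}
\begin{proof}
For $s\in G^k$ let
\[u_s(x)=\prod_{i=1}^k\mu_1(x+s_i)\quad\text{and}\quad v_s(x)=\prod_{i=1}^k\mu_2(x-s_i),\]
and let $a(s),b(s)$ be their means. Then $\int u_s\ast v_s\,ds=\phi^k$. In particular $\int ab=\norm{\phi}_k^k\geq1$, while $\int a=\int b=1$.

The $s$ with $\min(a(s),b(s))<1/4$ contribute at most $1/2$ to $\int ab$, so the remaining $s$ contribute at least $\frac12\norm{\phi}_k^k$. On the other hand,
\[\int\langle1_{G\setminus S},u_s\ast v_s\rangle\,ds=\int_{G\setminus S}\phi^k\leq\rho^k\norm{\phi}_k^k.\]
Hence some $s$ has $a(s),b(s)\geq1/4$ and $\langle1_{G\setminus S},u_s\ast v_s\rangle\leq2\rho^ka(s)b(s)$. Take $\nu_1=u_s/a(s)$ and $\nu_2=v_s/b(s)$.
\end{proof}

\subsection{Carrying a peak to a quotient}
Call a function $\phi\geq0$ \emph{$C$-peaked at level $\ell$} if
\[\ell\geq1/C\quad\text{and}\quad m\{\phi\geq e^\ell\}\geq e^{-C\ell},\]
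and \emph{$C$-peaked} if this holds for some $\ell$. For $q\geq1$,
\begin{equation}\label{eq-peak}
\text{if }\int\phi^q\geq2\text{ then }\phi\text{ is }4q\text{-peaked},
\end{equation}
since otherwise $\int\phi^q\leq e^{1/4}+\int_{1/(4q)}^\infty qe^{qt}e^{-4qt}\,dt<2$.

The next lemma shows that a peak of $f\ast w$ survives, for a slightly different $w$, when $f$ is replaced by a suitable $f_W$. Sifting $f\ast w$ directly would only show that $f_W\ast w$ is large on a set of measure $e^{-O(L)}$, where $L$ is the height of $f$, and this is too small to iterate. We therefore sift twice. The first sifting produces an additional convolution factor $b$. This allows the second to be applied to a pair in which one member has height only $O(\ell)$. Sifting is also iterated in \cite{Ra}, for a different purpose.

\begin{lemma}\label{lem-round}
For all $C\geq3$ and $\epsilon\in(0,1)$ there is $C'\geq3$ such that the following holds. Let $L,D\geq2$, and let $f,w$ be densities of heights at most $L,D$ such that $f\ast w$ is $C$-peaked. There are $W\leq\widehat G$ with
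\[\rk W\leq C'L^{1+\epsilon}D\log(LD)\]
and a density $w'$ of height at most $C'L^\epsilon D$ such that $f_W\ast w'$ is $C'$-peaked.
\end{lemma}
\begin{proof}
Let $\ell$ be the level of the peak, so that $1/C\leq\ell\leq\min(L,D)$.

\smallskip
\emph{Step 1: an additional factor.} Let $\sigma$ be the normalised indicator function of the set $\{x:f\ast w(-x)\geq e^\ell\}$. This is a density of height at most $C\ell$, and $f\ast\sigma\ast w(0)\geq e^\ell$.

Choose $C_1\geq30$, depending only on $C$, so that $1-2e^{-C_1/30}\geq e^{-1/(30C)}$. Put $k=\lceil C_1D/\ell\rceil$ and $\rho=e^{-\ell/30}$. Then $k\ll_CD/\ell$ and $1-2\rho^k\geq e^{-\ell/30}$. By \eqref{eq-holder} we also have $\norm{f\ast\sigma}_k\geq e^{\ell-\ell/30}$.

Apply Lemma~\ref{lem-sift} to $f$ and $\sigma$, and let $b$ and $w_1$ be the reflections of the resulting densities $\nu_1$ and $\nu_2$. Then
\begin{equation}\label{eq-insert}
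f\ast w_1\ast b\ast\sigma(0)=\langle f\ast\sigma,\nu_1\ast\nu_2\rangle\geq e^{9\ell/10}.
\end{equation}
For some $C_2\geq2$ depending only on $C$, the height of $b$ is at most $C_2LD/\ell$ and the height of $w_1$ is at most $C_2D$.

\smallskip
\emph{Step 2: truncation.} Choose $M\geq C_2^{1/\epsilon}$, depending only on $C$ and $\epsilon$, so that $e^{(C-2M)/C}\leq1/(10C)$.

If $f\ast w_1$ is $C$-peaked at some level $s\geq M\ell$, then we return to Step 1 with $(w_1,s,C_2D)$ in place of $(w,\ell,D)$. Levels lie in $[1/C,L]$, so the number $n$ of such returns satisfies $M^n\leq CL$. In total, $D$ is therefore multiplied by $C_2^n\leq(CL)^\epsilon$. From now on $\ell,D,\sigma,b,w_1$ denote their final values, and implied constants may depend on $C$ and $\epsilon$.

We now have $m\{f\ast w_1\geq e^s\}<e^{-3s}$ for all $s\geq M\ell$. The truncation $h=\min(f\ast w_1,e^{M\ell})$ therefore satisfies
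\[\norm{f\ast w_1-h}_1\leq\int_{M\ell}^\infty e^{-2s}\,ds\leq e^{-2M\ell}.\]
In particular $\int h\geq1/2$, so the density $h/\int h$ has height at most $M\ell+1\ll\ell$. Since $\norm{b\ast\sigma}_\infty\leq e^{C\ell}$, we deduce from \eqref{eq-insert} that
\begin{equation}\label{eq-trunc}
h\ast b\ast\sigma(0)\geq e^{9\ell/10}-e^{(C-2M)\ell}\geq e^{9\ell/10}-\frac1{10C}\geq e^{8\ell/10}.
\end{equation}

\smallskip
\emph{Step 3: the subgroup.} Define $\eta$ by $1-10\eta=e^{-1/(10C)}$. Choose an integer $j\geq10C$, depending only on $C$, with $2e^{-j/(10C)}\leq\eta$. By \eqref{eq-holder} and \eqref{eq-trunc} we have $\norm{h\ast b}_j\geq e^{7\ell/10}$.

Apply Lemma~\ref{lem-sift} to $h/\int h$ and $b$, with exponent $j$ and $\rho=e^{-\ell/10}$. We obtain densities $\mu_1,\mu_2$ such that
\[\langle1_S,\mu_1\ast\mu_2\rangle\geq1-\eta,\quad\text{where }S=\{h\ast b>e^{6\ell/10}\}.\]
Their heights are at most $D_1$ and $D_2$, where $1\leq D_1\ll\ell$ and $1\leq D_2\ll LD/\ell$. The factors of $\ell$ cancel in $D_1D_2$, so Proposition~\ref{prop-ap} gives $W$ of rank $O(LD\log(LD))$ such that
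\[(1_S)_W\geq1-10\eta\geq e^{-\ell/10}\]
on a set of measure at least $e^{-O(\ell)}$.

Let $w'=w_1\ast b$, which has height at most $C_2D$. On the set just found,
\[f_W\ast w'\geq(h\ast b)_W\geq e^{6\ell/10}(1_S)_W\geq e^{\ell/2}.\]
Thus $f_W\ast w'$ is $O(1)$-peaked at level $\ell/2$. Since $D$ is at most $(CL)^\epsilon$ times its original value, the stated bounds follow.
\end{proof}

\subsection{The iteration}
If $f$ is spread then the function $f_W$ from Lemma~\ref{lem-round} has much smaller height than $f$. After boundedly many rounds it is too flat to have a peak.

\begin{lemma}\label{lem-nopeak}
For all $C\geq3$ and $\epsilon\in(0,1)$ there is $c>0$ such that the following holds. Let $L,D\geq2$, and let $f,w$ be densities of heights at most $L,D$. If $f$ is $\kappa$-spread with $\kappa\leq cD^{-1}(LD)^{-\epsilon}$, then $f\ast w$ is not $C$-peaked.
\end{lemma}
\begin{proof}
Suppose that $f\ast w$ is $C$-peaked, and let $r=\lceil2/\epsilon\rceil+1$. Starting from $f_0=f$, $w_0=w$, and $C_0=C$, apply Lemma~\ref{lem-round} a total of $r$ times, with $\epsilon/(4r)$ in place of $\epsilon$. This produces subgroups $W_i$ and densities $f_i=(f_{i-1})_{W_i}$ and $w_i$ such that $f_i\ast w_i$ is $C_i$-peaked. The constants $C_i$, and the implied constants below, depend only on $C$ and $\epsilon$.

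Let $L_i=\max(2,\log\norm{f_i}_\infty)$, which is at most $L$. By induction $w_i$ has height $O(L^{i\epsilon/(4r)}D)$, and so
\[\rk W_i\ll L_{i-1}L^{\epsilon/4}D\log(LD)\ll L_{i-1}(LD)^{\epsilon/2}D.\]
Averaging operators commute, so $f_i$ is the convolution of $f_{W_i}$ with a probability measure. As $f$ is $\kappa$-spread,
\[\log\norm{f_i}_\infty\leq\kappa\rk W_i\leq c'L^{-\epsilon/2}L_{i-1},\]
where $c'=O(c)$. Choose $c$ so that $c'<1/(2C_r)$. Then $L_i\leq\max(2,L^{1-i\epsilon/2})$ for each $i$, and in particular $L_{r-1}=2$. Hence $\log\norm{f_r}_\infty<1/C_r$, which contradicts the fact that $f_r\ast w_r$ is $C_r$-peaked.
\end{proof}

What remains is the positivity argument of Kelley and Meka.

\begin{proof}[Proof of Proposition~\ref{prop-uniform}]
Let $F_f$ be the convolution of $f$ with its reflection, so that $\widehat{F_f}=\abs{\widehat f\,}^2$. We claim that
\begin{equation}\label{eq-upper}
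\norm{F_f}_{300p}\leq1.05.
\end{equation}
Suppose not. Lemma~\ref{lem-sift}, with $k=300p$ and $\rho=0.99$, gives densities $\nu_1,\nu_2$ of height at most $D=300pL+2$ such that
\[1.02\leq1.05\,(0.99)^2\leq\langle F_f,\nu_1\ast\nu_2\rangle\leq\norm{f\ast\nu_1}_2\norm{f\ast\nu_2}_2.\]
The last step is Parseval's identity followed by the Cauchy-Schwarz inequality. For some $w\in\{\nu_1,\nu_2\}$ we thus have $\int(f\ast w)^{100}\geq1.02^{50}\geq2$, and by \eqref{eq-peak} the function $f\ast w$ is $400$-peaked. Since $D(LD)^{\epsilon/2}\ll(pL)^{1+\epsilon}$, this contradicts Lemma~\ref{lem-nopeak} (with $\epsilon/2$ in place of $\epsilon$) when $c$ is small enough. This proves \eqref{eq-upper}.

The function $F_f-1$ has non-negative summable Fourier coefficients, so all of its moments are non-negative. Since $p$ is even, the binomial theorem gives
\[1.05^{20p}\geq\int F_f^{20p}\geq\binom{20p}{p}\norm{F_f-1}_p^p\geq20^p\norm{F_f-1}_p^p.\]
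Hence $\norm{F_f-1}_p\leq1.05^{20}/20<1/7$, and the same holds for $g$. Finally, by the Cauchy-Schwarz inequality,
\[\norm{f\ast g-1}_p^p=\sum_{\substack{\gamma_1+\cdots+\gamma_p=0\\ \gamma_1,\ldots,\gamma_p\neq0}}\ \prod_{i=1}^p\widehat f(\gamma_i)\widehat g(\gamma_i)\leq\norm{F_f-1}_p^{p/2}\norm{F_g-1}_p^{p/2}\leq7^{-p}.\qedhere\]
\end{proof}

\section{Deducing the main results}\label{sec-main}

\subsection{The compact case}
We carry out the whole density increment at once, by choosing a nearly optimal subgroup.

\begin{proof}[Proof of Theorem~\ref{th-compact}]
We may assume that $\epsilon<1$. Let $L=\lo{\alpha}+2$, and let $p$ be an even integer in $[L,L+2]$. Put $\kappa=cL^{-2-\epsilon}$, where $c\in(0,1/2)$ depends only on $\epsilon$. We take $c$ small enough that Proposition~\ref{prop-uniform}, with $\epsilon/2$ in place of $\epsilon$, applies to $3\kappa$-spread densities of height at most $L$.

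Choose a finitely generated $W\leq\widehat G$ for which
\[\norm{f_W}_\infty\norm{g_W}_\infty e^{-\kappa\rk W}\]
is at least $e^{-\kappa}$ times its supremum. Comparison with the trivial subgroup shows that
\[\rk W\leq2L/\kappa+1\ll_\epsilon\lo{\alpha}^{3+\epsilon}.\]
Let $V=W^\perp$, whose dual group is $\widehat G/W$. Suppose that $W\leq W'\leq\widehat G$ and that $W'/W$ has rank $r\geq1$. Then $\rk W'\leq\rk W+r$ and $\norm{g_{W'}}_\infty\geq\norm{g_W}_\infty$, so
\begin{equation}\label{eq-max}
\norm{f_{W'}}_\infty\leq e^{\kappa(r+1)}\norm{f_W}_\infty.
\end{equation}
The same inequality holds for $g$.

The sets
\[E_1=\{f_W\geq e^{-\kappa}\norm{f_W}_\infty\},\quad E_2=\{g_W\geq e^{-\kappa}\norm{g_W}_\infty\},\quad E_3=\{h_W\geq\alpha\}\]
are $V$-invariant and have positive measure. For $x\in E_1$ we have $f_W(x)\geq\alpha/2$, so
\[f^x(v)=f(x+v)/f_W(x)\]
is a density on $V$ of height at most $L$. There are only countably many subgroups $W'$ as above. By \eqref{eq-max} and Fubini's theorem, for almost every $x\in E_1$ all of them satisfy
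\[\norm{(f^x)_{W'/W}}_\infty\leq e^{\kappa(r+2)}\leq e^{3\kappa r}.\]
That is, $f^x$ is $3\kappa$-spread.

Define $g^y$ for $y\in E_2$ and $h^z$ for $z\in E_3$ in the same way. Both have height at most $L$, and $g^y$ is $3\kappa$-spread for almost every $y$. Now apply Proposition~\ref{prop-uniform} and \eqref{eq-holder} in the group $V$. For almost all $x\in E_1$ and $y\in E_2$, and every $z\in E_3$,
\[\abs{f^x\ast g^y\ast h^z(0)-1}\leq e^{L/p}/7<1/2.\]

For any $u\in G$, translation invariance gives
\[f\ast g\ast h(u)=\int_{G^2}\int_{V^2}f(x+v)g(y+v')h(u-x-y-v-v')\,dv\,dv'\,dx\,dy.\]
When $x\in E_1$, $y\in E_2$, and $z=u-x-y\in E_3$, the inner integral equals
\[f_W(x)g_W(y)h_W(z)\cdot(f^x\ast g^y\ast h^z)(0).\]
It follows that
\[f\ast g\ast h\geq\tfrac18\alpha^3\,1_{E_1}\ast1_{E_2}\ast1_{E_3}\]
everywhere. The right-hand side is $V$-invariant and has positive integral, so it is positive on some coset of $V$.
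\end{proof}

\subsection{Finite groups and the integers}\label{sec-finite}
The transfer to finite groups is a standard limiting argument (compare \cite{Sz}).

\begin{proof}[Proof of Theorem~\ref{th-bohr}]
Let $d\ll_\epsilon\lo{\alpha}^{3+\epsilon}$ be the bound on the number of characters in Theorem~\ref{th-compact}. Suppose that no $\rho$ works with $\abs{\Gamma}\leq d$. For each $n$, let $A_n,B_n,C_n\subseteq G_n$ be a counterexample for $\rho=1/n$. Fix a non-principal ultrafilter, along which all limits will be taken.

For $\lambda=(\lambda_n)$ in the ultraproduct of the groups $\widehat{G_n}$, put $a(\lambda)=\lim\widehat{1_{A_n}}(\lambda_n)$. Define $b$ and $c$ likewise from $B_n$ and $C_n$. By Parseval's identity each of $a,b,c$ has $\ell^2$ norm at most $1$. Their supports therefore generate a countable group $\Lambda$, whose dual $G$ is compact and metrisable.

Both $a$ and $1_{\{0\}}-a$ are positive definite on $\Lambda$, since they are limits of Fourier transforms of non-negative functions. By Bochner's theorem $a=\widehat f$ for some Borel function $f:G\to[0,1]$, which has mean at least $\alpha$. Similarly $b=\widehat g$ and $c=\widehat h$.

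Define a homomorphism $\pi:\prod_nG_n\to G$ by $\lambda(\pi(x))=\lim\lambda_n(x_n)$. Every non-trivial character of $G_n$ takes a value at distance at least $1$ from $1$. Hence no non-zero $\lambda\in\Lambda$ annihilates the image of $\pi$, and so the image is dense. We claim that, for all $x=(x_n)$,
\begin{equation}\label{eq-limit}
\lim1_{A_n}\ast1_{B_n}\ast1_{C_n}(x_n)=f\ast g\ast h(\pi(x)).
\end{equation}
To see this, let $\delta>0$. The sets $\{\gamma:\abs{\widehat{1_{A_n}}(\gamma)}\geq\delta\}$ have size at most $\delta^{-2}$. Their ultraproduct is thus a finite set $\Delta\subseteq\Lambda$, outside which $\abs{a}\leq\delta$. By Fourier inversion and the Cauchy-Schwarz inequality, both sides of \eqref{eq-limit} lie within $\delta$ of
\[\sum_{\lambda\in\Delta}a(\lambda)b(\lambda)c(\lambda)\lambda(\pi(x)).\]
Since $\delta$ is arbitrary, \eqref{eq-limit} follows.

Let $V$ be the subgroup given by Theorem~\ref{th-compact}, the common kernel of characters $\lambda^1,\ldots,\lambda^d$. The set of $u$ such that $f\ast g\ast h>0$ on $u+V$ is non-empty. It is open, because $f\ast g\ast h$ is continuous and $V$ is compact. It therefore contains a point $\pi(x)$.

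By the choice of the counterexamples, for each $n$ there is
\[t_n\in\Bohr(\{\lambda_n^1,\ldots,\lambda_n^d\};1/n)\quad\text{with}\quad x_n+t_n\notin A_n+B_n+C_n.\]
Then $\pi(t)\in V$, while \eqref{eq-limit} gives $f\ast g\ast h(\pi(x)+\pi(t))=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ap}]
Let $M$ be a prime in $(6N,12N]$, and regard $A,B,C$ as subsets of $\mathbb{Z}/M\mathbb{Z}$ of density at least $\alpha/12$. By Theorem~\ref{th-bohr}, their sum contains a translate of some $\Bohr(\Gamma;\rho)$ with $\rho\gg_{\alpha,\epsilon}1$ and $\abs{\Gamma}\leq d$, where $1\leq d\ll_\epsilon\lo{\alpha}^{3+\epsilon}$.

By Dirichlet's approximation theorem there is a non-zero $t\in\mathbb{Z}/M\mathbb{Z}$ with $\abs{\gamma(t)-1}\ll M^{-1/d}$ for all $\gamma\in\Gamma$. Hence $A+B+C$ contains a progression modulo $M$ with $\gg\rho M^{1/d}$ distinct terms. Represent these terms by the corresponding elements of the integer sumset, which lie in $[1,3N]$. Their second differences are divisible by $M$ and smaller than $M$ in absolute value, so they vanish. The representatives therefore form an arithmetic progression of integers, of the required length.
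\end{proof}

\end{document}
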